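# Deformations of T-Varieties in Arbitrary Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the first-order deformations of a smooth complete variety with a torus action of complexity one, in every degree. If the quotient map is a morphism, we construct explicit unobstructed deformations and prove that they span all first-order deformations. If in addition the general fiber is rigid, the versal base is determined up to a smooth factor by finitely many toric varieties.

Keywords: T-varieties, deformation theory, toric varieties

MSC: Primary 14D15; Secondary 14M25, 14L30.

## Introduction

For a smooth complete toric variety $X$, Ilten described the space $T^1_X=H^1(X,\mathcal T_X)$ by connected components of graphs [Il]. Ilten and Vollmert showed that it is spanned by the classes of actual families [IV]. Obstructions to combining these families have since been studied in [IT] and [IR]. The construction in [IV] applies to every rational $T$-variety of complexity one, but its families preserve the $T$-action. It therefore reaches only the degree zero part of $T^1_X$.

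This paper treats all degrees. Let $X$ be a smooth complete $T$-variety of complexity one, with quotient map $\pi\colon X\dashrightarrow C$. Call $X$ *toroidal* if $\pi$ is a morphism. This always holds when $X$ is not rational, and it can be achieved in general by equivariant blow-ups. Call a class in $T^1_X$ *integrable* if it comes from a deformation over $\mathbb C[[s]]$. We prove the following.

1. For every $X$, the space $T^1_X$ can be computed from graphs and coherent sheaves on $C$ (theorem 2.2 and proposition 1.2).
2. If $X$ is toroidal, then $T^1_X$ is spanned by homogeneous integrable classes (theorem 4.1).
3. If moreover the general fiber of $\pi$ is infinitesimally rigid, the versal base of $X$ is smooth over a product of toric versal bases (theorem 4.3).

These results fall short of a description of the versal deformation of every $T$-variety of complexity one. In particular, we prove no spanning theorem when $\pi$ has base points.

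In section 1 we fix notation and compute the cohomology of line bundles. Section 2 contains the formulas for $T^1_X$. We construct the deformations in section 3 and prove the last two statements in section 4.

Several tools come from earlier work. Regluing charts by the flow of a homogeneous vector field is due to Mavlyutov [Ma]. The logarithmic tangent sequence is used as in the work of Bien and Brion on regular varieties [BB]. The linear relations in section 2 are those defining the Cox ring of $X$, see [HS].

## 1. T-Varieties

We work over $\mathbb C$. Let $N$ be a lattice of rank $n-1\ge1$ with dual $M$, and let $T=N\otimes\mathbb C^*$. Throughout, $X$ is a smooth complete $n$-dimensional variety with an effective $T$-action. The smooth projective curve $C$ has function field $\mathbb C(X)^T$. Homogeneous rational functions have the form $f\chi^u$ with $f\in\mathbb C(C)$ and $u\in M$. For $\rho\in N$, let $\partial_\rho$ be the vector field $f\chi^u\mapsto\langle\rho,u\rangle f\chi^u$.

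An invariant prime divisor is *horizontal* if it dominates $C$, and *vertical* otherwise. A horizontal divisor $D_\rho$ corresponds to a primitive $\rho\in N$ such that $f\chi^u$ has order $\langle\rho,u\rangle$ along it. The field $\partial_\rho$ vanishes on $D_\rho$. For a prime divisor $D$, put $\mathcal N_D=\mathcal O(D)/\mathcal O$.

The smoothness criteria of [LS, proposition 5.1 and theorem 5.3] give a finite cover of $X$ by invariant charts of two kinds.

* **(a)** Open subsets of $U\times_{\mathbb A^1}\mathbb A^n$. Here $U$ is a neighborhood of a point $P\in C$, the map $y\colon U\to\mathbb A^1$ is étale with $y^{-1}(0)=\{P\}$, and $y=\prod z_i^{R_i}$ with $R_i\ge0$.
* **(b)** Copies of $\mathbb A^n$. Here $C=\mathbb P^1$, a suitable coordinate on $C$ is $y=\prod z_i^{R_i}$, and the $R_i$ take both signs.

In both cases $R$ is primitive and $T$ acts as the kernel of the character $R$. The horizontal divisors in a chart are the $\{z_i=0\}$ with $R_i=0$. Charts of kind (b) occur exactly when $X$ is not toroidal. Since the torus acts trivially on $H^i(X,\mathcal O)=H^i(C,\mathcal O)$, these groups lie in degree zero.

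Suppose that $X$ is toroidal. Its divisorial fan [AHS] has a complete tail fan $\Sigma$ in $N_{\mathbb Q}$ and a slice $\mathcal S_P$ for each $P\in C$. The cones over $\mathcal S_P\times\{1\}$, together with $\Sigma\times\{0\}$, form a smooth fan $\Sigma_P$ with support $N_{\mathbb Q}\times\mathbb Q_{\ge0}$. Let $X_P\to\mathbb A^1$ be its toric variety. For a small neighborhood $U$ of $P$ and a local parameter $y$ as above,
$$\pi^{-1}(U)=U\times_{\mathbb A^1}X_P. \tag{1}$$
The general fiber of $\pi$ is $Z=\operatorname{TV}(\Sigma)$. We have $\pi_*\mathcal O_X=\mathcal O_C$ and $R^i\pi_*\mathcal O_X=0$ for $i>0$.

**Definition 1.1.** Let $E$ be an invariant divisor on a toroidal $X$, and write $a_\nu$ for its coefficient at a ray $\nu$ of $\Sigma_P$. For $u\in M$ and $j\in\mathbb Z$, let $\Gamma_{P,j}(E,u)$ be the graph whose vertices are the rays with
$$\langle\nu,(u,j)\rangle<-a_\nu .$$
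Two vertices are adjacent if they span a cone. Let $\Gamma(E,u)$ be the subgraph on the rays of $\Sigma$.

These graphs shrink as $j$ grows, and equal $\Gamma(E,u)$ for large $j$. Restriction of locally constant functions makes
$$\bigoplus_{j\in\mathbb Z}\widetilde H^0(\Gamma_{P,j}(E,u),\mathbb C)\,y^j \tag{2}$$
a $\mathbb C[y]$-module. Let $\mathcal H(E,u)$ be the coherent sheaf on $C$ with generic fiber $\widetilde H^0(\Gamma(E,u),\mathbb C)\otimes\mathbb C(C)$ which is given by (2) near $P$.

If $\Gamma(E,u)$ is empty, put $\mathcal L(E,u)=\mathcal O_C(-\sum j_PP)$, where $j_P$ is the least $j$ for which $\Gamma_{P,j}(E,u)$ is empty. Otherwise put $\mathcal L(E,u)=0$.

**Proposition 1.2.** *We have $H^0(X,\mathcal O(E))_u=H^0(C,\mathcal L(E,u))$, and there is an exact sequence*
$$0\to H^1(C,\mathcal L(E,u))\to H^1(X,\mathcal O(E))_u\to H^0(C,\mathcal H(E,u))\to0 .$$

*Proof.* On a smooth toric variety, a graded piece of $H^i(\mathcal O(E))$ is the reduced cohomology $\widetilde H^{i-1}$ of the subcomplex spanned by the rays violating the inequalities for a section [CLS, theorem 9.1.3]. Apply this to $X_P$ and use flat base change in (1). It identifies $\mathcal L(E,u)$ and $\mathcal H(E,u)$ with the degree $u$ parts of $\pi_*\mathcal O(E)$ and $R^1\pi_*\mathcal O(E)$. The Leray spectral sequence gives the claim. ∎

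**Remark 1.3.** Pulling back to an equivariant resolution of $\pi$ does not change the cohomology of a line bundle. Thus proposition 1.2 also applies when $X$ is not toroidal.

## 2. First-Order Deformations

Fix a finite set $\mathcal P\subset C$ of $m\ge2$ points. We require it to contain all points with nontrivial slice, the point $P$ of each chosen chart of kind (a), and the points $y=0,\infty$ of each chosen chart of kind (b). Let $\mathcal R$ be the set of horizontal prime divisors, and let $\mathcal V$ be the set of vertical prime divisors over $\mathcal P$.

Let $\mathcal Q$ be the image of $\mathcal T_X$ under $d\pi$. On a chart, it is the sheaf of rational functions $\xi(y)$, where $\xi$ is a regular vector field.

**Lemma 2.1.** *There is an exact sequence*
$$0\to N\otimes\mathcal O_X\to\mathcal T_X\to\mathcal Q\oplus\bigoplus_{D\in\mathcal R}\mathcal N_D\to0 .$$

*Proof.* On a chart, $\sum g_i\,\partial/\partial z_i$ maps to $y\sum R_ig_i/z_i$ and to the residues of $g_i$ modulo $z_i$ for $R_i=0$. The two parts involve different coefficients $g_i$, so the map is onto.

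If $\sum R_ig_i/z_i=0$, then $z_i$ divides $g_i$ whenever $R_i\ne0$. Hence the kernel consists of the fields $\sum h_iz_i\,\partial/\partial z_i$ with $\sum R_ih_i=0$. This is $N\otimes\mathcal O_X$. ∎

If $C=\mathbb P^1$, let $\mathcal F$ be the line bundle of the pencil $\pi$, and let $s_P$ be a section defining the fiber over $P$. The sections $s_P$, $P\in\mathcal P$, span a two-dimensional space. A basis of their linear relations gives a map $\mathcal F^m\to\mathcal F^{m-2}$. For $D\in\mathcal V$ over $P$, multiplication by $s_P$ embeds $\mathcal O(D)$ in the corresponding summand of $\mathcal F^m$. We obtain
$$\Phi^i\colon\bigoplus_{D\in\mathcal V}H^i(X,\mathcal O(D))\to H^i(X,\mathcal F)^{m-2}.$$
We grade $\mathcal F$ so that the $s_P$ have degree zero.

**Theorem 2.2.**

*(i) If $X$ is rational, then*
$$T^1_X=H^1(X,\mathcal Q)\oplus\bigoplus_{D\in\mathcal R}H^1(X,\mathcal O(D)),$$
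*and there is a graded exact sequence*
$$0\to\operatorname{coker}\Phi^0\to H^1(X,\mathcal Q)\to\ker\Phi^1\to0 .$$

*(ii) Let $X$ be toroidal, and let $B$ be the sum of the divisors in $\mathcal R\cup\mathcal V$. Then $H^2(X,\mathcal T_X(-\log B))=0$, and there is a graded exact sequence*
$$H^1(X,\mathcal T_X(-\log B))\to T^1_X\to\bigoplus_{D\in\mathcal R\cup\mathcal V}H^1(D,\mathcal N_D)\to0 .$$
*Its first term lies in degree zero.*

*Proof.* (i) Since $H^1(X,\mathcal O)=H^2(X,\mathcal O)=0$, the first formula follows from lemma 2.1.

Let $\mathcal J_P\subset\mathcal F$ be the sum of the sheaves $s_P\mathcal O(D)$ for the divisors $D$ over $P$. It is an extension of $\bigoplus\mathcal N_D$ by $\mathcal O$. Consequently $\bigoplus H^i(\mathcal O(D))\to H^i(\mathcal J_P)$ is onto for $i=0$ and bijective for $i=1$.

On each chart, $\mathcal J_P=\mathcal F$ for all but at most two $P$. Any two of the $s_P$ are linearly independent, so we get an exact sequence
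$$0\to\mathcal K\to\bigoplus_{P\in\mathcal P}\mathcal J_P\to\mathcal F^{m-2}\to0 .$$
The tuple $s=(s_P)$ is a section of $\mathcal K$. It suffices to show that $\mathcal K/\mathcal Os\cong\mathcal Q$.

Trivialize $\mathcal F$ locally and send a vector field $\xi$ to $(\xi(s_P))_P$. This lies in $\mathcal K$, and its class modulo $\mathcal Os$ is independent of the trivialization. The class vanishes exactly when $\xi$ kills the ratios $s_P/s_Q$, because distinct $s_P$ have no common factor.

It remains to check surjectivity. A section of $\mathcal K$ is determined by any two components. On a chart, choose the components for which $s_P/s_Q$ is the monomial $y$. In kind (a) we may take $y$ to be a coordinate on $\mathbb P^1$, and $s_Q$ is a unit. We may then assume that $s_P$ and $s_Q$ are monomials in disjoint sets of variables. The ideal $\mathcal J_P$ is generated by the partial derivatives of $s_P$, and likewise for $Q$ unless $s_Q=1$. In the latter case we first remove the second component by subtracting a multiple of $s$. Thus every class is attained.

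(ii) The charts show that $B$ has simple normal crossings and that
$$0\to N\otimes\mathcal O_X\to\mathcal T_X(-\log B)\to\pi^*\mathcal T_C\Bigl(-\sum_{P\in\mathcal P}P\Bigr)\to0$$
is exact. Both outer terms are pulled back from $C$. Their cohomology therefore has degree zero in $M$, and their groups $H^i$ vanish for $i\ge2$. Now take cohomology of
$$0\to\mathcal T_X(-\log B)\to\mathcal T_X\to\bigoplus_D\mathcal N_D\to0 . \qquad∎$$

In the toroidal case the vertical terms are purely combinatorial. Let $D$ correspond to a vertical ray $\nu$ of $\Sigma_P$. For $w\in M\oplus\mathbb Z$, let $\Gamma_\nu(w)$ be the graph on the rays $\nu'\ne\nu$ with $\langle\nu',w\rangle<0$. Since $\mathcal O_{X_P}$ has no higher cohomology, and local sections of $\mathcal N_D$ have weight $-1$ under $\nu$,
$$H^1(D,\mathcal N_D)=H^1(X_P,\mathcal O(D))=\bigoplus_{\langle\nu,w\rangle=-1}\widetilde H^0(\Gamma_\nu(w),\mathbb C). \tag{3}$$
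The horizontal terms, by contrast, can depend on the positions of the special points.

**Example 2.3.** Let $S$ be the toric del Pezzo surface of degree six, with boundary curves $E_1,\dots,E_6$ in cyclic order. Choose disjoint two-element sets $A_1,A_2,A_3\subset\mathbb A^1$. Let $Y$ be the blow-up of $S\times\mathbb P^1$ along the six curves $E_{2i}\times\{P\}$, $P\in A_i$, with total exceptional divisor $G$. Omitting pullbacks, put
$$E=-E_1-E_3-E_5+2(S\times\{\infty\})-G.$$

The graph $\Gamma(E,0)$ has three isolated vertices. For $P\in A_i$, two of them become connected in $\Gamma_{P,0}(E,0)$. By proposition 1.2, $H^1(Y,\mathcal O(E))_0$ is the space of triples of polynomials $(g_1,g_2,g_3)$ of degree at most two, with sum zero and $g_i|_{A_i}=0$. It is nonzero exactly when the three quadratic polynomials defining the $A_i$ are linearly dependent.

The fourfold $X=\mathbb P(\mathcal O\oplus\mathcal O(E))$ is toroidal of complexity one. It has a horizontal divisor isomorphic to $Y$ with normal bundle $\mathcal O(E)$. Hence the space above is a summand of $T^1_X$.

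## 3. Homogeneous Deformations

Both constructions rest on the same observation. Let $(\xi_{ab})$ be a Čech cocycle of vector fields which commute with each other as rational vector fields. Then $\exp(s\xi_{ab})$ is a cocycle of automorphisms over every $\mathbb C[s]/s^k$. Gluing trivial deformations of the charts gives a formal deformation with Kodaira–Spencer class $(\xi_{ab})$.

**Proposition 3.1.** *Let $D$ be a horizontal divisor on any $X$. Every class in $H^1(D,\mathcal N_D)$ lifts to an integrable class in $T^1_X$ whose image in $H^1(D',\mathcal N_{D'})$ is zero for all other invariant prime divisors $D'$. Homogeneous classes have homogeneous lifts.*

*Proof.* Write $D=D_\rho$. On invariant affine open sets, all sections of $\mathcal N_D$ have weight $-1$ under $\rho$. The cohomology of $\mathcal O_X$ has weight zero. Thus the given class comes from a cocycle $(g_{ab})$ for $\mathcal O(D)$ with $\partial_\rho g_{ab}=-g_{ab}$, which we choose homogeneous if the class is.

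The fields $g_{ab}\partial_\rho$ are regular, since $\partial_\rho$ vanishes on $D$. They commute, because for any two such functions
$$[g\partial_\rho,g'\partial_\rho]=(-gg'+g'g)\partial_\rho=0.$$
For a local homogeneous equation $z$ of $D$ we have $\partial_\rho z=z$. So the normal components of these fields along $D$ represent the given class. They are tangent to every other invariant prime divisor. ∎

For a vertical divisor, the analogous vector field is only available near one fiber. We must arrange for the regluing to extend over the rest of $X$.

**Proposition 3.2.** *If $X$ is toroidal, the conclusion of proposition 3.1 holds for every $D\in\mathcal V$.*

*Proof.* Let $D$ correspond to the ray $\nu$ of $\Sigma_P$. First take a class in one summand of (3). Write $w=(u,j)$, and represent the class by a locally constant function $f$ on $\Gamma_\nu(w)$.

The horizontal vertices of $\Gamma_\nu(w)$ are the rays of $\Sigma$ in the open half-space $\{u<0\}$. If $u\ne0$, the subcomplex they span is homotopy equivalent to this half-space, since $\Sigma$ is complete and simplicial. So they lie in a single component. If $u=0$, there are no horizontal vertices. After subtracting a constant, we may therefore assume that $f$ vanishes on all horizontal vertices.

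Let $\xi$ be the rational vector field $\chi^w\partial_\nu$ on $X_P$, lifted to $\pi^{-1}(U)$ by the étale map in (1). It is regular on the chart of any cone containing no vertex of $\Gamma_\nu(w)$, since $\partial_\nu$ cancels the simple pole along $D$.

Cover $X$ by the charts $X_\sigma\subset\pi^{-1}(U)$ for $\sigma\in\Sigma_P$, together with $X_*=X\setminus\pi^{-1}(P)$. The vertices of $\Gamma_\nu(w)$ in one cone $\sigma$ are pairwise adjacent. Let $f_\sigma$ be the value of $f$ on them, or zero if there are none. Put $f_*=0$ and
$$\xi_{ab}=(f_a-f_b)\,\xi .$$

Each $\xi_{ab}$ is regular on its overlap. Indeed, if $f_\sigma\ne f_\tau$, then $\sigma\cap\tau$ contains no vertex of the graph. If $f_\sigma\ne0$, then $\sigma$ contains no horizontal vertex, so all poles of $\xi$ in $X_\sigma$ lie over $P$ and miss $X_*$.

The normal component of this cocycle along $D$ is $(f_\sigma-f_\tau)\chi^w$, which represents the class of $f$ in (3). The fields are tangent to all other invariant prime divisors.

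For a general class, add the cocycles of its summands. Any two fields $\chi^w\partial_\nu$ with $\langle\nu,w\rangle=-1$ commute, by the computation in proposition 3.1. Hence the sum is integrable. ∎

**Example 3.3.** Let $X$ be a $\mathbb C^*$-surface fibered over a curve of any genus, and let $D$ be a fiber component with $D^2=-k\le-2$. Proposition 3.2 gives a $(k-1)$-dimensional space of integrable classes. The summands of (3) have distinct degrees $u$ and are one-dimensional here. So at least $k-2$ of these directions have nonzero degree, and do not come from families preserving the action.

## 4. Spanning and Versality

We can now prove the main results.

**Theorem 4.1.** *Let $X$ be a smooth complete toroidal $T$-variety of complexity one. Then $T^1_X$ is spanned by homogeneous integrable classes. In each nonzero degree, it is the direct sum of the spaces constructed in propositions 3.1 and 3.2.*

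*Proof.* Consider the exact sequence of theorem 2.2(ii). Its first term is the tangent space to the locally trivial deformations of the pair $(X,B)$. Obstructions for this functor lie in $H^2(X,\mathcal T_X(-\log B))=0$. Hence the image of the first term consists of integrable classes of degree zero.

By propositions 3.1 and 3.2, each homogeneous element of each summand of the last term has a homogeneous integrable lift, with zero image in the other summands. These lifts and the first term span $T^1_X$. In nonzero degree the first term vanishes, which gives the direct sum. ∎

**Corollary 4.2.** *Such an $X$ has no nontrivial small deformations if and only if $T^1_X=0$.*

*Proof.* If $T^1_X=0$, every small deformation is trivial. Otherwise theorem 4.1 gives a nonconstant formal arc in the Kuranishi space with nonzero tangent vector. By Artin approximation there is a convergent arc with the same tangent vector. If all nearby fibers over this arc were isomorphic to $X$, the family would be locally trivial by the theorem of Fischer and Grauert [FG]. Its Kodaira–Spencer class would then vanish, a contradiction. ∎

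For $X$ as above, deformations in different special fibers can interact through the general fiber $Z$. When $Z$ is infinitesimally rigid, they are independent to all orders.

**Theorem 4.3.** *Suppose in addition that $H^1(Z,\mathcal T_Z)=0$. Then each toric variety $X_P$ has a finite-dimensional space of first-order deformations, and thus a hull $A_P$. The hull of $X$ is a formal power series ring over $\widehat\bigotimes_{P\in\mathcal P}A_P$. In particular, $X$ is unobstructed if and only if all $X_P$ are.*

*Proof.* Away from the special fibers, $X$ and $X_P$ are locally products of a curve with $Z$. There the first direct image of the tangent sheaf vanishes, and the second is locally free. In particular, $H^1(X_P,\mathcal T)$ has finite length and is supported at the origin.

For $P\in\mathcal P$, choose an affine $U_P$ as in (1) containing no other point of $\mathcal P$, and put $W_P=\pi^{-1}(U_P)$. Étale maps lift uniquely to infinitesimal deformations, so there is a morphism
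$$\operatorname{Def}_{X_P}\to\operatorname{Def}_{W_P}.$$
By flat base change, it is bijective on tangent spaces. It is injective on the obstruction spaces $H^2(\mathcal T)$, because the torsion of the $\mathbb C[y]$-module $H^2(X_P,\mathcal T)$ is supported at the origin. The morphism is therefore smooth, and $A_P$ is also a hull for $W_P$.

Next consider the restriction $\operatorname{Def}_X\to\prod_P\operatorname{Def}_{W_P}$. Since $R^1\pi_*\mathcal T_X$ is supported on $\mathcal P$, the Leray spectral sequence gives a surjection
$$H^1(X,\mathcal T_X)\to H^0(C,R^1\pi_*\mathcal T_X)=\bigoplus_PH^1(W_P,\mathcal T).$$
It also gives $H^2(X,\mathcal T_X)=H^0(C,R^2\pi_*\mathcal T_X)$. This space injects into $\bigoplus_PH^2(W_P,\mathcal T)$, because $R^2\pi_*\mathcal T_X$ has no torsion outside $\mathcal P$.

The restriction is thus surjective on tangent spaces and injective on obstruction spaces. Hence it is smooth, and so is the induced map of hulls. ∎
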